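\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{alg}{Algorithm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\be}{\bar\epsilon}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\tO}{\widetilde O}

\title{Optimal First- and Second-Order Noise Floors\\ for Nonconvex Optimization with Noisy Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, how small the gradient and the negative curvature of a smooth nonconvex function can be made when its values and derivatives carry irreducible, possibly adversarial errors. The answer covers arbitrary combinations of oracles, every order of smoothness from two upward, and budgets from polynomial to exponential in the dimension $n$. Each of the two limits is a minimum of weighted geometric means of the noise levels, and both can be reached at the same point. We also show that noise close to the largest tolerable level need not raise the cost. Function values with error of order $\epsilon^{3/2}/n$, up to logarithms, yield an $\epsilon$-second-order stationary point after $\tO(\min\{n\epsilon^{-7/4},\,n^2+n^{4/3}\epsilon^{-3/2}\})$ evaluations. This matches the best published bounds without noise. The previous bound near this noise level was $\tO(n^4\epsilon^{-5})$.
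\end{abstract}

\section{Introduction}

Trust-region (TR) methods choose each step by minimizing a local model over a ball, and any sufficiently accurate model will do. This makes them natural candidates for
\begin{equation}
\min_{x\in\R^n}\phi(x)
\end{equation}
when the smooth function $\phi$ and its derivatives are known only approximately. If $\phi$ comes from a simulation or a finite data set, part of the error cannot be removed by further effort. This part limits the accuracy that any method can guarantee. We call the limit the \emph{noise floor}.

Cao, Berahas and Scheinberg \cite{CBS} studied function, gradient and Hessian oracles with irreducible errors $\epsilon_f$, $\epsilon_g$ and $\epsilon_H$. With high probability, their first-order TR method reduces $\|\nabla\phi\|$ to $O(\epsilon_f^{1/2}+\epsilon_g)$. Their second-order method reduces both $\|\nabla\phi\|$ and $-\lmin(\nabla^2\phi)$ to $O(\epsilon_f^{1/3}+\epsilon_g^{1/2}+\epsilon_H)$. These bounds describe two particular methods. We ask what the best accuracy is over all methods, and what it costs to reach it.

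\begin{definition}[\bf Approximate stationarity]
A point $x$ is \emph{$(\tau_1,\tau_2)$-stationary} if $\|\nabla\phi(x)\|\le\tau_1$ and $\lmin(\nabla^2\phi(x))\ge-\tau_2$.
\end{definition}

Suppose that the gradient and the Hessian have Lipschitz constants $L_1$ and $L_2$, and that $N$ oracle calls are allowed, where $N$ exceeds a fixed polynomial in the problem data. Put
\begin{equation}\label{eq:nu}
\nu_N=\max\big\{1,\sqrt{n/\log N}\big\}.
\end{equation}
We prove that, up to logarithmic factors, the attainable pairs $(\tau_1,\tau_2)$ are exactly those with $\tau_1\ge\Phi_1$ and $\tau_2\ge\Phi_2$, where
\begin{equation}\label{eq:intro}
\begin{aligned}
\Phi_1&=\min\Big\{\epsilon_g,\ \big(\nu_N\epsilon_f\min\{\epsilon_H,L_1\}\big)^{1/2},\ \big(\nu_N^2\epsilon_f^2L_2\big)^{1/3}\Big\},\\
\Phi_2&=\min\Big\{\epsilon_H,\ L_1,\ \big(\nu_N\epsilon_gL_2\big)^{1/2},\ \big(\nu_N^2\epsilon_fL_2^2\big)^{1/3}\Big\}.
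\end{aligned}
\end{equation}
Thus the floors are minima where the earlier bounds were sums, and neither floor can be lowered by giving up accuracy in the other. The middle term of $\Phi_1$ shows that two noisy oracles together can do better than either alone. Corollary~\ref{cor:budget} and Theorem~\ref{thm:lower} prove this law for derivatives of any order.

Our second result, Theorem~\ref{thm:fast}, concerns the cost. For the usual tolerances $(\epsilon,\sqrt{L_2\epsilon})$, one method tolerates nearly as much noise as any polynomial method can. It uses only logarithmically more calls than the best published methods for exact oracles. The exception is the regime governed by the middle term of $\Phi_1$, where we prove only a polynomial bound.

TR and step-search methods with probabilistic oracles were analyzed in \cite{BSV,BCMS,JSX}, and TR methods with bounded noise in \cite{SN}. Later work treats heavy tails and mostly corrupted gradients \cite{SX}, negative curvature steps \cite{BBD}, and interpolation models \cite{CS}; see the survey \cite{BCS}. This literature bounds the floors of specific methods from above. For convex objectives, admissible noise levels are studied in \cite{RL,Log}.

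The closest work on nonconvex lower bounds is that of Jin, Liu, Ge and Jordan \cite{JLGJ} and of Gong, Zhang and Li \cite{GZL}. They consider one oracle at a time, with the tied tolerances $(\epsilon,\sqrt{L_2\epsilon})$. For polynomial budgets they identify the thresholds $\epsilon_f\approx\epsilon^{3/2}/n$ and $\epsilon_g\approx\epsilon/\sqrt n$, which correspond to the last two terms of $\Phi_2$. They also treat unlimited budgets. Our results relate to earlier ones as follows.
\begin{itemize}
\item Relative to \cite{CBS}, we obtain lower floors and prove them optimal up to logarithms, with no assumption on the tails of the noise. We find an $(\epsilon,\sqrt{L_2\epsilon})$-stationary point in $O(\epsilon^{-3/2}+\log(1/\beta))$ iterations with probability $1-\beta$. Unlike their methods, ours need bounds on the Lipschitz constants and make many calls per iteration.
\item Relative to Li and Wright \cite{LW}, who attain $(\tau_1,\tau_2)=(O(\epsilon_g),O(\epsilon_H))$, we find the remaining terms of \eqref{eq:intro} and the matching lower bound.
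\item Relative to \cite{JLGJ,GZL}, we treat several oracles together, independent tolerances, higher smoothness and intermediate budgets. At the function-value threshold, \cite{GZL} lists $\tO(n^4\epsilon^{-5})$ as the best classical cost and proves a quantum bound of $\tO(n^{5/2}\epsilon^{-7/2})$. We obtain $\tO(n\epsilon^{-7/4})$ classically, at a noise level smaller by a polylogarithmic factor. Near the gradient threshold we improve their $\tO(\epsilon^{-2})$ to $\tO(\epsilon^{-7/4})$.
\end{itemize}

\textbf{Organization}\quad Section~\ref{sec:oracles} states the assumptions and defines the floors. Section~\ref{sec:alg} presents two algorithms and the derivative estimates they use. Section~\ref{sec:any} shows that the first algorithm reaches the floors, and Section~\ref{sec:fast} bounds the cost of the second. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:concl} concludes.

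\section{Assumptions and oracles}\label{sec:oracles}

Fix integers $n\ge2$ and $r\ge2$. We write $\|\cdot\|$ for the Euclidean norm and for the operator norm of a multilinear form, and $A[u^j]$ for $A[u,\dots,u]$. The letters $C$ and $c$ denote positive constants that depend only on $r$ and may change from line to line.

\begin{assumption}[\bf Smoothness]\label{as:smooth}
The function $\phi$ is $r$ times continuously differentiable, and $\nabla^j\phi$ is $L_j$-Lipschitz for $j=1,\dots,r$, where $0<L_j<\infty$.
\end{assumption}

\begin{assumption}[\bf Initial gap]\label{as:gap}
The starting point satisfies $\phi(x_0)-\inf\phi\le\Delta$.
\end{assumption}

\begin{definition}[\bf Noisy $j$th-order oracle]\label{def:oracle}
Let $0\le j\le r$, $\epsilon_j\in(0,\infty]$ and $p\in(\frac12,1]$. Called at $x$, the oracle returns a symmetric $j$-linear form $\varphi_j$ with
\[
\Prob\big\{\|\varphi_j-\nabla^j\phi(x)\|\le\epsilon_j\ \big|\ \text{the past}\big\}\ge p .
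\]
The past includes all earlier answers and all random choices that the algorithm has made so far.
\end{definition}

The errors may be biased and may depend on the past. The value $\epsilon_j=\infty$ means that the oracle is absent. We write $\epsilon_f,\epsilon_g,\epsilon_H$ for $\epsilon_0,\epsilon_1,\epsilon_2$ and assume $\min\{\epsilon_f,\epsilon_g\}<\infty$. Algorithms know $\Delta$, $p$, the $L_j$ and the $\epsilon_j$.

A Lipschitz constant acts as the noise level of an oracle that always answers zero. We therefore use the effective levels
\[
\be_0=\epsilon_0,\qquad \be_1=\epsilon_1,\qquad \be_j=\min\{\epsilon_j,L_{j-1}\}\quad(2\le j\le r),\qquad \be_{r+1}=L_r .
\]

\begin{definition}[\bf Noise floors]\label{def:floor}
For $q\in\{1,2\}$ and $\nu\ge1$, let
\begin{equation}\label{eq:floor}
\Phi_q(\nu)=\min\Big\{\be_q,\ \min_{0\le i<q<j\le r+1}\big(\nu^{q-i}\be_i\big)^{\frac{j-q}{j-i}}\ \be_j^{\ \frac{q-i}{j-i}}\Big\}.
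\end{equation}
\end{definition}

For $r=2$ and $\nu=\nu_N$ this is \eqref{eq:intro}. For $\nu=1$ the exponents are those of the Landau--Kolmogorov inequality \cite{Kol}. A limited budget costs one factor $\nu$ for each differentiation of noisy data.

\subsection{Relation to oracles in prior literature}

The bounded function oracle of \cite{CBS} is the case $p=1$. Their subexponential oracle, whose error exceeds $t$ with probability at most $e^{a(\epsilon_f-t)}$, satisfies Definition~\ref{def:oracle} with $p=2/3$ and level $\epsilon_f+a^{-1}\log3$. Their derivative oracles satisfy it at any level above $\epsilon_g$ or $\epsilon_H$. The usual majority argument \cite{NY} reduces all these cases to bounded noise.

\begin{lemma}[\bf Reduction to bounded noise]\label{lem:boost}
Suppose that a method makes at most $N$ calls and succeeds with probability $1-\beta_1$ against all oracles with $p=1$ and levels $3\epsilon_j$. If each call is repeated $\lceil2(2p-1)^{-2}\log(N/\beta_2)\rceil$ times, the method can be run with the oracles of Definition~\ref{def:oracle}, and it succeeds with probability at least $1-\beta_1-\beta_2$.
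\end{lemma}

\begin{proof}
By the Azuma--Hoeffding inequality, more than half of the repeated answers are accurate, except with conditional probability $\beta_2/N$. Pass on an answer that lies within $2\epsilon_j$ of more than half of the answers. Such an answer exists, and its error is at most $3\epsilon_j$ because two majorities intersect. Substituting the exact derivative in the exceptional case defines an oracle with $p=1$, and changes the run with probability at most $\beta_2$.
\end{proof}

Tripling the noise levels at most triples $\Phi_q$. The lemmas of Sections~\ref{sec:alg}--\ref{sec:fast} are therefore stated for $p=1$, under Assumptions~\ref{as:smooth} and~\ref{as:gap}.

\section{Algorithms for noisy optimization}\label{sec:alg}

\subsection{Algorithms}

The first algorithm is a TR method with the two fixed radii
\begin{equation}\label{eq:radii}
\delta_1=\min\Big\{\frac{\tau_1}{8\tau_2},\ \sqrt{\frac{\tau_1}{8L_2}},\ \frac{\tau_2}{4L_2}\Big\},\qquad \delta_2=\frac{\tau_2}{2L_2}.
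\end{equation}
It has no acceptance test. The coin flip in Step 2 is taken from \cite{LW}. It keeps the gradient error from affecting the curvature guarantee.

\begin{alg}[\bf Trust-region method for any budget]\label{alg:tr}
For $k=0,1,2,\dots$:
\begin{enumerate}
\item Use Lemma~\ref{lem:est} to compute a vector $g_k$ and a symmetric matrix $H_k$ with
\begin{equation}\label{eq:acc}
\|g_k-\nabla\phi(x_k)\|\le\tau_1/16,\qquad \|H_k-\nabla^2\phi(x_k)\|\le\tau_2/8 .
\end{equation}
\item If $\lmin(H_k)\le-\tau_2/2$, let $u$ be a corresponding unit eigenvector and set $s_k=\pm\delta_2u$. If $|\ip{g_k}{u}|\ge\tau_1/2$, choose the sign so that $\ip{g_k}{s_k}<0$. Otherwise choose it by a fair coin.
\item If $\lmin(H_k)>-\tau_2/2$, let $s_k$ minimize $\ip{g_k}{s}+\frac12\ip{H_ks}{s}+\frac{\tau_1}{4\delta_1}\|s\|^2$ over $\|s\|\le\delta_1$. If $\|s_k\|<\delta_1$, return $x_k+s_k$.
\item Set $x_{k+1}=x_k+s_k$.
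\end{enumerate}
\end{alg}

The second algorithm uses only $r=2$. Given $\epsilon>0$ and $\beta\in(0,\frac12)$, set
\begin{equation}\label{eq:par}
\begin{gathered}
\gamma=\sqrt{L_2\epsilon},\qquad \mathcal K=1+\frac{\Delta\sqrt{L_2}}{\epsilon^{3/2}},\qquad
\ell=5\log(8000\sqrt n),\qquad \kappa=C_0\sqrt{\log(n\mathcal K/\beta)},\\
\Lambda=\frac{\gamma}{12\ell^2},\qquad h=\frac{\Lambda}{100\kappa L_2},\qquad \vartheta=h\sqrt\Lambda,\qquad
K_0=1+\Big\lfloor\frac{5\Delta}{\vartheta^2}\Big\rfloor,\qquad J=\Big\lceil4\log\frac{3K_0}{\beta}\Big\rceil,
\end{gathered}
\end{equation}
where $C_0$ is a large absolute constant. The algorithm obtains gradient information through \emph{probes}. If $\epsilon_g\le\sqrt n\,\epsilon_f/h$, a probe $\hat g(y)$ is one gradient call at $y$. Otherwise it is the central difference
\begin{equation}\label{eq:probe}
\hat g(y)=\sum_{i=1}^n\frac{\varphi_0(y+hu_i)-\varphi_0(y-hu_i)}{2h}\,u_i ,
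\end{equation}
where $U=(u_1,\dots,u_n)$ is a random rotation, as in \cite{KMRTV,Log}. In both cases the oracle errors change a probe by a vector of norm at most
\[
b=\min\{\epsilon_g,\ \sqrt n\,\epsilon_f/h\}.
\]

The algorithm also keeps a symmetric matrix $B$ within distance $\mu$ of the current Hessian. There are two modes.
\begin{itemize}
\item \emph{Direct mode.} Let $\mu=\max\{\gamma/8,\be_2\}$. If $\epsilon_H\ge L_1$, take $B=0$. Otherwise call the Hessian oracle at the current point $x$.
\item \emph{Lazy mode.} Let $\mu=n^{2/3}\gamma$. At the first iteration, and then every $\lceil n^{2/3}\rceil$ iterations, let $B$ be the symmetric part of the matrix with columns $(\hat g(x+he_i)-\hat g(x))/h$. In between, keep $B$.
\end{itemize}
Finally, let $T=\lceil\sqrt{\mu/\Lambda}\rceil$ and write $\|v\|_M^2=\ip{Mv}{v}$.

\begin{alg}[\bf Restarted heavy-ball method with a random force]\label{alg:hb}
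Start with $x=x_0$ and perform at most $K_0$ iterations of the following steps.
\begin{enumerate}
\item Draw $U$ uniformly from $SO(n)$ and use it for all probes of this iteration. Update $B$.
\item If $\lmin(B)\le-2\mu$, take a corresponding unit eigenvector $u$ with $\ip{\hat g(x)}{u}\le0$. Move to $x^+=x+hu$ and begin the next iteration.
\item Set $M=B+5\mu I$ and perform up to $J$ \emph{runs}. In each run, draw $\xi$ uniformly from the sphere of radius $\Lambda h/20$, set $y_0=x$ and $v_{-1}=0$, and compute
\begin{equation}\label{eq:run}
v_s=v_{s-1}-M^{-1}\big(\hat g(y_s)+\xi\big),\qquad y_{s+1}=y_s+v_s,\qquad s=0,\dots,T-1 .
\end{equation}
The run \emph{breaks} at the first $s$ with $\|v_s\|_M>\vartheta$. In that case move to $x^+=y_s+\frac\alpha2v_s$, where $\alpha=\min\{1,5\vartheta/\|v_s\|_M\}$, and begin the next iteration.
\item If no run breaks, return $\hat x=\frac1T\big(v_{T-1}+\sum_{s=0}^{T-1}y_s\big)$ from the last run.
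\end{enumerate}
\end{alg}

Several ingredients come from methods for exact oracles: frictionless dynamics with resets \cite{TPL}, restarts in nonconvex acceleration \cite{LL}, lazy Hessians \cite{DG}, and the use of an approximate Hessian to speed up such a method \cite{ABSZ}. The work here is to show that the combination survives the largest admissible noise.

\subsection{Approximation model accuracy}

The first lemma estimates a derivative from oracles of lower and higher order. Its main idea is that one Gaussian sample, suitably reweighted, represents every nearby shifted Gaussian. A larger sample permits a larger shift, hence a longer difference step and less amplification of the noise. The last step of the proof is the median-of-means construction \cite{NY,LM}.

\begin{lemma}[\bf Derivative estimation at the floor]\label{lem:est}
There is a constant $C_1$ with the following property. Let $q\in\{1,2\}$, $1\le\nu\le\sqrt n$ and $\tau\ge C_1\Phi_q(\nu)$. Let $\Gamma$ be a known upper bound on $n$, $\|\nabla\phi(x)\|$, $1/\tau$, $\log(1/\beta)$, the $L_j$ and the finite $\epsilon_j$. Then $\Gamma^Ce^{n/\nu^2}$ calls suffice to estimate $\nabla^q\phi(x)$ with error at most $\tau$, with probability at least $1-\beta$.
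\end{lemma}

\begin{proof}
If $\Phi_q(\nu)=\be_q$, use one call of order $q$, or the estimate $0$ when $\be_q$ is a Lipschitz constant. Otherwise let $i<q<j$ attain the minimum in \eqref{eq:floor}. Put $k=q-i$, $l=j-q$ and $t=\tau/C_1$. Since $t\ge\Phi_q(\nu)$, the conditions
\begin{equation}\label{eq:R}
\be_i(\nu/R)^k\le t,\qquad \be_jR^l\le t
\end{equation}
define a nonempty interval of radii $R$. Take the point of this interval nearest to $1$, so that $R$ and $1/R$ are at most $\Gamma^C$. Let $\sigma=R/\sqrt n$ and $\rho=R/(4\nu)$.

\emph{An identity.} Let $z\sim N(0,I)$, and let $s$ and $s'$ be sums of $k$ and $l$ uniform variables on $[0,1]$, all independent. Fix a unit vector $u$. Put $F=\nabla^q\phi[u^q]$ and $w=\sigma z+s\rho u$, and note that $\E\|w\|^l\le CR^l$. Expanding the $l$th forward difference $D_w^l$ gives
\begin{equation}\label{eq:diff}
F(x)=\sum_{a=1}^l(-1)^{a-1}\binom laF(x+aw)+(-1)^lD_w^lF(x).
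\end{equation}
The integral formula for finite differences gives
\[
\E_sF(x+aw)=(a\rho)^{-k}\sum_{d=0}^k(-1)^{k-d}\binom kd\nabla^i\phi\big(x+a(\sigma z+d\rho u)\big)[u^i].
\]
If $j\le r$, it also gives $D_w^lF(x)=\E_{s'}\nabla^j\phi(x+s'w)[u^q,w^l]$. In every case $|D_w^lF(x)|\le L_{j-1}\|w\|^l$.

For real $d\in[0,2]$ let $W_d=\exp\big(d\frac\rho\sigma\ip uz-\frac{d^2\rho^2}{2\sigma^2}\big)$. Then $\E[W_d\Psi(\sigma z)]=\E\Psi(\sigma z+d\rho u)$ for every $\Psi$ of polynomial growth, and $\E W_d^4=e^{6d^2\rho^2/\sigma^2}\le e^{2n/\nu^2}$. With $c_{ad}=(-1)^{a-1+k-d}a^{-k}\binom la\binom kd$, define
\begin{equation}\label{eq:Y}
Y_u=\sum_{a=1}^l\sum_{d=0}^k\frac{c_{ad}W_d}{\rho^k}\big(\nabla^i\phi(x+a\sigma z)-\nabla^i\phi(x)\big)[u^i]
+(-1)^lW_s\nabla^j\phi(x+s'\sigma z)[u^q,(\sigma z)^l],
\end{equation}
where the last term is omitted if $\be_j=L_{j-1}$. Subtracting $\nabla^i\phi(x)$ does not change the mean, because $\sum_dc_{ad}=0$. By \eqref{eq:diff}, $\E Y_u=F(x)$ if the last term is present. If it is omitted, $|\E Y_u-F(x)|\le\be_j\E\|w\|^l\le Ct$. The Cauchy--Schwarz inequality and Assumption~\ref{as:smooth} give $\E Y_u^2\le\Gamma^Ce^{n/\nu^2}$.

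\emph{The noise.} The points at which \eqref{eq:Y} evaluates derivatives do not depend on $u$. Hence at most $l+2$ calls give a noisy version $\hat Y_u$ for all $u$ at once. Whatever the oracle errors are,
\[
|\hat Y_u-Y_u|\le Z_u:=C\be_i\rho^{-k}\sum_{d=0}^kW_d+\be_jW_s\|\sigma z\|^l ,
\]
and $\E Z_u\le Ct$ by \eqref{eq:R}.

\emph{Aggregation.} Take a block of $\Gamma^Ce^{n/\nu^2}$ independent samples $(z,s,s')$. By the inequalities of Chebyshev and Markov, the following event has probability at least $3/4$: the block mean of $Y_u$ is within $t$ of $\E Y_u$, and the block mean of $Z_u$ is at most $8\E Z_u$. This event depends only on the samples. On it, the block mean of $\hat Y_u$ is within $Ct$ of $F(x)$.

Let $\theta_u$ be the median of these means over $\lceil C(n+\log(1/\beta))\rceil$ independent blocks. Let $\mathcal N$ be a $\frac14$-net of the unit sphere with $|\mathcal N|\le9^n$. By Hoeffding's inequality and a union bound, with probability $1-\beta$ we have $|\theta_u-\nabla^q\phi(x)[u^q]|\le Ct$ for all $u\in\mathcal N$.

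Return a symmetric form $A$ that minimizes $\max_{u\in\mathcal N}|A[u^q]-\theta_u|$. Since $q\le2$, every symmetric $q$-linear form $S$ satisfies $\|S\|\le2\max_{u\in\mathcal N}|S[u^q]|$. Therefore $\|A-\nabla^q\phi(x)\|\le4Ct$, which is at most $\tau$ for large $C_1$.
\end{proof}

The second lemma concerns \eqref{eq:probe}. Noise forces the long difference step $h$. Along fixed directions, this step can produce a truncation error of order $\sqrt nL_2h^2$. A random rotation removes the factor $\sqrt n$, up to a logarithm, both from the error and from its Lipschitz constant. The Lipschitz bound is what later allows us to detect negative curvature.

\begin{lemma}[\bf Accuracy of probes]\label{lem:frame}
Fix $x$ and let $m$ be the second-order Taylor polynomial of $\phi$ at $x$. With probability at least $1-e^{-c\kappa^2}$ over $U$, there is a map $E$ on the ball $\|y-x\|\le h$, not depending on the oracle errors, such that on this ball
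\begin{equation}\label{eq:E}
\|\hat g(y)-\nabla m(y)-E(y)\|\le b,\qquad \|E(y)\|\le\frac{\Lambda h}{50},\qquad \|E(y)-E(y')\|\le\frac{\Lambda}{100}\|y-y'\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=\phi-m$. Since $\kappa L_2h=\Lambda/100$, the last two inequalities follow once we show that $\|E(x)\|\le\kappa L_2h^2$ and that the Jacobian satisfies $\|E'(y)\|\le\kappa L_2h$ on the ball. For gradient probes take $E=\nabla\psi$; both bounds are then immediate. For \eqref{eq:probe}, central differences are exact on $m$, so the first inequality holds with
\[
E(y)=\sum_{i=1}^n\frac{\psi(y+hu_i)-\psi(y-hu_i)}{2h}\,u_i .
\]

We use concentration of measure \cite[Theorems 5.1.4 and 5.2.7]{Ver}. If $X$ is uniform on the unit sphere or on $SO(n)$, and $F$ is $L$-Lipschitz for the Euclidean or Frobenius distance, then $\Prob\{|F(X)-\E F(X)|\ge tL\}\le2e^{-cnt^2}$.

Let $a$ be an odd $L$-Lipschitz function on the unit ball. Then $\E a(u_1)=0$, so $\E a(u_1)^2\le CL^2/n$. Thus $S(U)=\|\sum_ia(u_i)u_i\|=(\sum_ia(u_i)^2)^{1/2}$ has mean at most $CL$. It is also $L$-Lipschitz in $U$. Hence
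\begin{equation}\label{eq:conc}
\Prob\{S(U)\ge(C+t)L\}\le2e^{-cnt^2}.
\end{equation}

The vector $E(x)$ is such a sum, with $L=L_2h^2/2$. For a point $y$ of the ball and a unit vector $v$, so is $E'(y)v$, with
\[
a(u)=\frac{\ip{\nabla\psi(y+hu)-\nabla\psi(y-hu)}{v}}{2h},\qquad L=2L_2h .
\]
Each coefficient $a(u_i)$ is $L_2$-Lipschitz in $y$, so $E'$ is $\sqrt nL_2$-Lipschitz.

Apply \eqref{eq:conc} with $t=\kappa/8$ to $E(x)$, and to all pairs $(y,v)$ from an $(h/\sqrt n)$-net of the ball and a $\frac12$-net of the sphere. There are at most $(15\sqrt n)^n$ pairs. Since $\kappa^2\ge C_0^2\log n$, the total failure probability is at most $e^{-c\kappa^2}$. Outside this event, $\|E(x)\|\le\kappa L_2h^2$ and $\|E'(y)\|\le4(C+t)L_2h+L_2h\le\kappa L_2h$ on the whole ball.
\end{proof}

\section{Convergence analysis: reaching the floors}\label{sec:any}

Two lemmas describe a single iteration of Algorithm~\ref{alg:tr}.

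\begin{lemma}[\bf Correct termination]\label{lem:stop}
If \eqref{eq:acc} holds and iteration $k$ returns a point, then that point is $(\tau_1,\tau_2)$-stationary.
\end{lemma}

\begin{proof}
The step is interior, so $\|g_k+H_ks_k\|=\frac{\tau_1}{2\delta_1}\|s_k\|\le\tau_1/2$. By \eqref{eq:radii} and \eqref{eq:acc},
\[
\|\nabla\phi(x_k+s_k)\|\le\frac{\tau_1}2+\frac{\tau_1}{16}+\frac{\tau_2\delta_1}8+\frac{L_2\delta_1^2}2\le\tau_1,
\qquad
\lmin(\nabla^2\phi(x_k+s_k))\ge-\frac{\tau_2}2-\frac{\tau_2}8-L_2\delta_1\ge-\tau_2 .\qedhere
\]
\end{proof}

\begin{lemma}[\bf Progress of one iteration]\label{lem:prog}
Let $D=\min\{\tau_1\delta_1/8,\ \tau_2\delta_2^2/10\}$. Let $X_k=\ip{\nabla\phi(x_k)}{s_k}$ if iteration $k$ flips a coin, and $X_k=0$ otherwise. If \eqref{eq:acc} holds and iteration $k$ does not return a point, then
\[
\phi(x_{k+1})-\phi(x_k)\le X_k-D,\qquad |X_k|\le\tau_1\delta_2 .
\]
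\end{lemma}

\begin{proof}
In Step 2 we have $\nabla^2\phi(x_k)[u^2]\le-3\tau_2/8$. Hence
\[
\phi(x_{k+1})-\phi(x_k)\le\ip{\nabla\phi(x_k)}{s_k}-\tfrac3{16}\tau_2\delta_2^2+\tfrac16L_2\delta_2^3\le\ip{\nabla\phi(x_k)}{s_k}-\tfrac1{10}\tau_2\delta_2^2 .
\]
If no coin is flipped, the inner product is negative by \eqref{eq:acc}. If a coin is flipped, then $|\ip{\nabla\phi(x_k)}u|\le\tau_1$.

In Step 3 we have $\|s_k\|=\delta_1$, and the model value at $s_k$ is nonpositive. Hence
\[
\phi(x_{k+1})-\phi(x_k)\le-\frac{\tau_1\delta_1}4+\frac{\tau_1\delta_1}{16}+\frac{\tau_2\delta_1^2}{16}+\frac{L_2\delta_1^3}6\le-\frac{\tau_1\delta_1}8 .\qedhere
\]
\end{proof}

\begin{theorem}[\bf The floors are attainable]\label{thm:upper}
Let Assumptions~\ref{as:smooth} and~\ref{as:gap} hold, with oracles as in Definition~\ref{def:oracle}. Let $1\le\nu\le\sqrt n$, $\beta\in(0,\frac12)$ and $\tau_q\ge48C_1\Phi_q(\nu)$ for $q=1,2$. With probability at least $1-\beta$, Algorithm~\ref{alg:tr} returns a $(\tau_1,\tau_2)$-stationary point within
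\[
K=\Big\lceil\max\Big\{\frac{2\Delta}D,\ \frac{8\tau_1^2\delta_2^2}{D^2}\log\frac3\beta\Big\}\Big\rceil
\]
iterations and $\Gamma^Ce^{n/\nu^2}$ calls. Here $\Gamma$ is the largest of $n$, $\Delta$, $1/L_2$, $\tau_1^{\pm1}$, $\tau_2^{\pm1}$, $(2p-1)^{-1}$, $\log(1/\beta)$, the $L_j$ and the finite $\epsilon_j$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:boost} with $\beta_2=\beta/3$, and run Lemma~\ref{lem:est} with failure probability $\beta/(6K)$ for each estimate. Consider the auxiliary process in which any estimate that violates \eqref{eq:acc} is replaced by the exact derivative. For this process and $k\le K$, Lemma~\ref{lem:prog} gives
\[
\|\nabla\phi(x_k)\|^2\le2L_1\big(\phi(x_k)-\inf\phi\big)\le2L_1(\Delta+K\tau_1\delta_2)\le\Gamma^C .
\]
So Lemma~\ref{lem:est} applies at every iteration, at the stated total cost. The auxiliary and actual processes differ with probability at most $\beta/3$.

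Set $X_k=0$ after termination. The $X_k$ are martingale differences, because each coin is flipped after $u$ is chosen. If the auxiliary process has not returned a point after $K$ iterations, then $\sum_{k<K}X_k\ge KD-\Delta\ge KD/2$. By the Azuma--Hoeffding inequality, this has probability at most $\exp(-KD^2/(8\tau_1^2\delta_2^2))\le\beta/3$. Lemma~\ref{lem:stop} completes the proof.
\end{proof}

\begin{corollary}\label{cor:budget}
If $\tau_q\ge C\Phi_q(\nu_N)$ for $q=1,2$ and $N\ge\Gamma^C$, then $N$ calls suffice to find a $(\tau_1,\tau_2)$-stationary point with probability at least $1-\beta$.
\end{corollary}

\begin{proof}
Take $\nu=\max\{1,\sqrt{2n/\log N}\}$. Then $e^{n/\nu^2}\le\sqrt N$ and $\Phi_q(\nu)\le2\Phi_q(\nu_N)$.
\end{proof}

\begin{remark}
For $(\tau_1,\tau_2)=(\epsilon,\sqrt{L_2\epsilon})$ we get $K=O(\Delta\sqrt{L_2}\,\epsilon^{-3/2}+\log(1/\beta))$. The first term is the optimal complexity for exact oracles and a Lipschitz Hessian \cite{CDHS}. Theorem~\ref{thm:upper} counts only calls: the fit in Lemma~\ref{lem:est} is a linear program of exponential size. Algorithm~\ref{alg:hb} needs only standard linear algebra.
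\end{remark}

\section{Convergence analysis: the cost near the floors}\label{sec:fast}

Consider one iteration of Algorithm~\ref{alg:hb} at a point $x$, and let $H=\nabla^2\phi(x)$. The three lemmas of this section assume that
\begin{equation}\label{eq:stand}
\text{\eqref{eq:E} holds},\qquad b\le\Lambda h/20,\qquad \|B-H\|\le\mu .
\end{equation}

Put $\omega=\Lambda T^2$. Since $\mu\ge2\Lambda$, we have $\mu\le\omega\le3\mu$. If Step 3 is reached, then $M\succeq3\mu I$ and $4\mu I\preceq M-H\preceq6\mu I$. It follows that
\begin{equation}\label{eq:M}
M\succeq\omega I,\qquad \|M-H\|\le6\omega,\qquad -M\preceq H\preceq M .
\end{equation}
In particular $\|v\|\le\|v\|_M/\sqrt\omega$ and $\|M^{-1}v\|_M\le\|v\|/\sqrt\omega$ for all $v$. Until a run breaks we have $\|v_s\|\le\vartheta/\sqrt\omega=h/T$, so all probes lie in the ball of Lemma~\ref{lem:frame}. Thus \eqref{eq:run} reads
\begin{equation}\label{eq:force}
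v_s-v_{s-1}=-M^{-1}\big(\nabla m(y_s)+\pi_s\big),\qquad
\|\pi_s\|\le\|\xi\|+b+\frac{\Lambda h}{50}\le\frac{\Lambda h}8,\qquad \|M^{-1}\pi_s\|_M\le\frac{\vartheta}{8T}.
\end{equation}

\begin{lemma}[\bf Progress of a move]\label{lem:move}
Every move satisfies $\|x^+-x\|\le3h$ and $\phi(x^+)\le\phi(x)-\vartheta^2/5$.
\end{lemma}

\begin{proof}
In Step 2 we have $\ip{Hu}u\le-\mu\le-2\Lambda$ and $\ip{\nabla\phi(x)}u\le\Lambda h/8$. So $\phi(x^+)-\phi(x)\le\Lambda h^2/8-\Lambda h^2+L_2h^3/6\le-\vartheta^2/5$.

Now suppose that a run breaks at step $s$, with $V=\|v_s\|_M>\vartheta$. Set $y_{-1}=x$ and define the energy
\[
\mathcal H_t=\tfrac12\|v_t\|_M^2+m(y_t)+\tfrac12\ip{\nabla m(y_t)}{v_t},\qquad\text{so that}\quad \mathcal H_{-1}=\phi(x).
\]
Since $m$ is quadratic, $\mathcal H_{t-1}=\frac12\|v_{t-1}\|_M^2+m(y_t)-\frac12\ip{\nabla m(y_t)}{v_{t-1}}$. By \eqref{eq:force}, for $0\le t\le s$,
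\[
\mathcal H_t-\mathcal H_{t-1}=-\tfrac12\ip{\pi_t}{v_t+v_{t-1}}\le\frac{\vartheta V}{8T}.
\]
If $\alpha=1$, we conclude that
\[
m(x^+)=\mathcal H_s-\tfrac12V^2+\tfrac18\ip{Hv_s}{v_s}\le\phi(x)+\tfrac18\vartheta V-\tfrac38V^2\le\phi(x)-\tfrac14\vartheta^2 .
\]
If $s\ge1$, then $v_s=2v_{s-1}-v_{s-2}-M^{-1}(Hv_{s-1}+\pi_s-\pi_{s-1})$, which gives $V\le5\vartheta$. Hence $\alpha<1$ only if $s=0$. In that case $\nabla m(x)=-Mv_0-\pi_0$ and $\alpha V=5\vartheta$, so
\[
m(x^+)-\phi(x)\le-\tfrac\alpha2V^2+\tfrac\alpha{16}\vartheta V+\tfrac{\alpha^2}8V^2\le-\tfrac\alpha4V^2\le-\tfrac14\vartheta^2 .
\]
In both cases $\|x^+-x\|\le(T-1+\frac52)h/T\le3h$. Therefore $|\phi(x^+)-m(x^+)|\le\frac92L_2h^3\le\vartheta^2/20$.
\end{proof}

\begin{lemma}[\bf An unbroken run finds a small gradient]\label{lem:small}
If Step 4 is reached, then $\|\hat x-x\|\le h$ and $\|\nabla\phi(\hat x)\|\le\epsilon$.
\end{lemma}

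\begin{proof}
The first claim follows from $\|v_s\|\le h/T$. Summing \eqref{eq:force} over $s$ and using that $\nabla m$ is affine gives
\[
\nabla m(\hat x)=\frac1T(H-M)v_{T-1}-\frac1T\sum_{s=0}^{T-1}\pi_s .
\]
By \eqref{eq:M}, $\|\nabla\phi(\hat x)\|\le6\omega h/T^2+\Lambda h/8+L_2h^2/2\le7\Lambda h\le\epsilon$.
\end{proof}

The next lemma compares two runs, in the manner of \cite{JGNKJ,JNJ}. The random force has a component of order $\Lambda h/\sqrt n$ along the unstable direction, and the oracle errors are too small to cancel it. The truncation error $E$ may be larger than this component by a factor of order $\sqrt n$. However, both runs share $E$, so only its Lipschitz constant matters.

\begin{lemma}[\bf Negative curvature breaks a run]\label{lem:escape}
Suppose that Step 3 is reached, $\lmin(H)\le-\gamma/2$ and $b\le\Lambda h/(1000\sqrt n)$. With probability at least $1/4$ over $\xi$, the run breaks whatever the oracle errors are.
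\end{lemma}

\begin{proof}
The operator $A=M^{-1}H$ is self-adjoint for the inner product of $\|\cdot\|_M$, and its spectrum lies in $[-1,1]$. Let $-a$ be its least eigenvalue. A unit eigenvector $u_0$ for $\lmin(H)$ satisfies $\|u_0\|_M^2\le\|M-H\|\le6\omega$. Hence
\[
1\ge a\ge\frac{\gamma}{12\omega}=\frac{\ell^2}{T^2}.
\]
Choose $z$ with $Az=-az$ and $\|z\|_M=1$. From $(1+a)Mz=(M-H)z$ we get $\|Mz\|\le6\sqrt\omega$.

Let $u=Mz/\|Mz\|$, and let $\Omega$ be the set of forces with $|\ip\xi u|\ge\|\xi\|/(2\sqrt n)$. This set has probability at least $1/2$ and is invariant under the reflection $\xi\mapsto\xi'=\xi-2\ip\xi uu$. It therefore suffices to show that, for $\xi\in\Omega$, there cannot be unbroken runs for both $\xi$ and $\xi'$, even with different oracle errors.

Suppose that two such runs exist. We have $M^{-1}(\xi-\xi')=\zeta z$, where
\[
|\zeta|=\frac{2|\ip\xi u|}{\|Mz\|}\ge\frac{\Lambda h}{120\sqrt{n\omega}}=\frac{\vartheta}{120T\sqrt n}\ge\frac{8b}{\sqrt\omega}.
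\]
By \eqref{eq:E} and \eqref{eq:run}, the differences $d_s=y_s-y_s'$ satisfy $d_{-1}=d_0=0$ and
\begin{equation}\label{eq:rec}
d_{s+1}=(2I-A)d_s-d_{s-1}-\zeta z-\rho_s,\qquad
\|\rho_s\|_M\le\frac{\Lambda\|d_s\|/100+2b}{\sqrt\omega}\le\frac{\|d_s\|_M}{100T^2}+\frac{|\zeta|}4 .
\end{equation}
Thus $d_s=-\sum_{t<s}S_{s-t}(\zeta z+\rho_t)$, where $S_0=0$, $S_1=I$ and $S_{s+1}=(2I-A)S_s-S_{s-1}$.

Define $\theta>0$ by $2\cosh\theta=2+a$, and let
\[
\sigma_s=\frac{\sinh s\theta}{\sinh\theta}=\sum_{k=0}^{s-1}e^{(s-1-2k)\theta},\qquad w_s=\sigma_1+\dots+\sigma_s .
\]
Then $S_sz=\sigma_sz$. Every other eigenvalue of $S_s$ is the same sum with $\theta$ replaced by an imaginary number or by a number in $[0,\theta]$. So $S_s$ has operator norm $\sigma_s$ for $\|\cdot\|_M$. Moreover $\sigma_s\le se^{s\theta}$ and $w_{s+1}\ge e^\theta w_s$, which gives $\sigma_{s-t}w_t\le Tw_s$ for $t<s\le T$.

We claim that $\|d_s+\zeta w_sz\|_M\le|\zeta|w_s/2$ for $s\le T$. If this holds for all $t<s$, then $\|d_t\|_M\le\frac32|\zeta|w_t$, and \eqref{eq:rec} gives
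\[
\|d_s+\zeta w_sz\|_M\le\sum_{t<s}\sigma_{s-t}\Big(\frac{3|\zeta|w_t}{200T^2}+\frac{|\zeta|}4\Big)\le\Big(\frac3{200}+\frac14\Big)|\zeta|w_s .
\]
The claim follows by induction.

Since $2\sinh(\theta/2)=\sqrt a\le1$, we have $\theta\ge0.96\sqrt a$. As $T\ge\ell\ge6$, this gives $(T-1)\theta\ge0.96(\ell-1)\ge0.8\ell$. Keeping the terms with $k\le(s-1)/4$ shows that $\sigma_s\ge\frac s4e^{(s-1)\theta/2}$. Summing over $(T+1)/2\le s\le T$ yields $w_T\ge T^2e^{\ell/5}/16=500T^2\sqrt n$. Therefore
\[
\|d_T\|_M\ge\tfrac12|\zeta|w_T\ge\tfrac{500}{240}T\vartheta>2T\vartheta .
\]
This is impossible, because every step of an unbroken run has $\|v_s\|_M\le\vartheta$.
\end{proof}

In the next theorem, $\tO$ hides the factor $(2p-1)^{-2}$ and powers of $\log(n\mathcal K(1+\be_2/\gamma)/\beta)$. Recall that a probe costs one gradient call or $2n$ function calls.

\begin{theorem}[\bf Noise-free cost near the floors]\label{thm:fast}
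Let Assumptions~\ref{as:smooth} and~\ref{as:gap} hold with $r=2$, with oracles as in Definition~\ref{def:oracle}. For a sufficiently large constant $C$, put
\[
\chi=C\log^7(n\mathcal K/\beta),\qquad \eta=\min\Big\{\frac{\epsilon_g}\epsilon,\ \frac{\sqrt{nL_2}\,\epsilon_f}{\epsilon^{3/2}}\Big\}.
\]
Suppose that
\[
\textup{(a)}\quad\eta\le\frac1{\chi\sqrt n},\qquad\text{or}\qquad\textup{(b)}\quad\eta\le\frac1\chi\ \text{ and }\ \be_2\le\frac\gamma{24}.
\]
Then, with probability at least $1-\beta$, Algorithm~\ref{alg:hb} in direct mode returns an $(\epsilon,\sqrt{L_2\epsilon})$-stationary point after
\[
\tO\Big(\mathcal K\sqrt{1+\min\{\epsilon_H,L_1\}/\gamma}\,\Big)\ \text{probes}
\]
and $\tO(\mathcal K)$ Hessian calls, none if $\epsilon_H\ge L_1$. Under \textup{(a)}, the lazy mode gives the same guarantee with $\tO(n+n^{1/3}\mathcal K)$ probes and no Hessian calls.
\end{theorem}

\begin{proof}
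Apply Lemma~\ref{lem:boost} with $\beta_2=\beta/3$, and run the algorithm with the tripled noise levels. By \eqref{eq:par},
\[
\Lambda h\ge\frac{c\,\epsilon}{\ell^4\kappa},\qquad \vartheta^2=\Lambda h^2\ge\frac{c\,\epsilon^{3/2}}{\ell^6\kappa^2\sqrt{L_2}} .
\]
Hence $b/(\Lambda h)\le C\ell^6\kappa^2\eta\le\chi\eta/1000$ and $K_0\le C\ell^6\kappa^2\mathcal K$. For large $C_0$ we have $K_0e^{-c\kappa^2}\le\beta/3$. So \eqref{eq:E} holds in every iteration, except with probability $\beta/3$.

In direct mode $\|B-H\|\le\mu$ by construction. In lazy mode, each column of a new difference matrix has error at most $\Lambda/100+2b/h\le\Lambda$, by \eqref{eq:E}. So a new $B$ has error at most $\sqrt n\Lambda\le\mu/2$. By Lemma~\ref{lem:move} and induction, the Hessian changes by at most $3L_2hn^{2/3}\le\mu/2$ while this $B$ is in use. Thus \eqref{eq:stand} holds throughout.

By Lemma~\ref{lem:move} there are fewer than $K_0$ moves, so the algorithm returns a point $\hat x$. By Lemma~\ref{lem:small}, $\|\nabla\phi(\hat x)\|\le\epsilon$.

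It remains to bound the curvature. Under (b) we have $\mu=\gamma/8$, so Step 3 is reached only if $\lmin(H)>-3\mu>-\gamma/2$. Under (a), Lemma~\ref{lem:escape} shows that an iteration with $\lmin(H)\le-\gamma/2$ reaches Step 4 with conditional probability at most $(3/4)^J\le\beta/(3K_0)$. Outside a further event of probability $\beta/3$, we therefore have $\lmin(\nabla^2\phi(\hat x))\ge-\gamma/2-L_2h\ge-\gamma$.

Steps 2 and 3 use at most $K_0(1+JT)$ probes, where $T=O(\ell\sqrt{\mu/\gamma})$. The lazy updates add at most $(n+1)(1+K_0n^{-2/3})$ probes.
\end{proof}

\begin{remark}
Fix $\Delta$, $L_1$ and $L_2$. With function values alone, condition (a) is $\epsilon_f\le\epsilon^{3/2}/(\chi n\sqrt{L_2})$, and the cost is
\[
\tO\big(\min\{n\epsilon^{-7/4},\ n^2+n^{4/3}\epsilon^{-3/2}\}\big)\ \text{evaluations}.
\]
With gradients alone, the condition is $\epsilon_g\le\epsilon/(\chi\sqrt n)$, and the cost is smaller by a factor $n$. These gradient counts match the exact-oracle bounds of \cite{JNJ,LL,ABSZ} up to logarithms. In high dimension, the order $\epsilon^{-7/4}$ is optimal even for exact values and gradients \cite{Zhou,Zhang}.
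\end{remark}

\section{Lower bound: an adversarial example}\label{sec:lower}

As in \cite{RL,JLGJ}, we let the noise erase all information at typical points. Our objective is built from a stationary random field. It has a large gradient, or large negative curvature, at a typical point \emph{anywhere} in space. For this reason each lower bound holds regardless of the other tolerance.

\begin{lemma}[\bf Choice of scale]\label{lem:scale}
Let $\Phi=\Phi_q(\nu)$ and $R=\max_{q<j\le r+1}(\Phi/\be_j)^{1/(j-q)}$. Then
\begin{equation}\label{eq:scale}
\Phi R^{q-j}\le\be_j\quad(q\le j\le r+1),\qquad \Phi R^{q-i}\le\nu^{q-i}\be_i\quad(0\le i<q).
\end{equation}
\end{lemma}

\begin{proof}
The first family follows from the definitions. Let $j$ attain the maximum that defines $R$, so that $\be_j=\Phi R^{q-j}$. Substituting this into $\Phi^{j-i}\le(\nu^{q-i}\be_i)^{j-q}\be_j^{\,q-i}$, which holds by \eqref{eq:floor}, gives the second family.
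\end{proof}

For $w\in\{-1,1\}^n$, let $a_w$ and $b_w$ be independent standard Gaussian variables, and define
\[
G(x)=2^{-n/2}\sum_w\big(a_w\cos\ip wx+b_w\sin\ip wx\big).
\]
Given $0<t\le n/16$, call $x$ \emph{typical} if
\[
|G(x)|\le\sqrt{2t},\qquad \|\nabla G(x)\|^2\ge n/2,\qquad |\nabla^2G(x)[u^2]|\le\sqrt{6t}\quad\text{for }u=\frac{\nabla G(x)}{\|\nabla G(x)\|}.
\]

\begin{lemma}[\bf The random field]\label{lem:field}
Each fixed $x$ is typical with probability at least $1-5e^{-t}$. Moreover, for a large constant $C_2$ and $Q=C_2\sqrt{n\log n}$, with probability at least $0.99$,
\begin{equation}\label{eq:sup}
\sup_{x\in\R^n}\|\nabla^jG(x)\|\le Q\qquad\text{for }j=0,\dots,r+1 .
\end{equation}
\end{lemma}

\begin{proof}
For unit vectors $v_1,\dots,v_j$, the variable $\nabla^jG(x)[v_1,\dots,v_j]$ is a centered Gaussian with variance $2^{-n}\sum_w\prod_i\ip w{v_i}^2$. By the inequalities of H\"older and Khintchine, this variance is at most $(2j-1)!!$. In particular $G(x)\sim N(0,1)$ and $\nabla G(x)\sim N(0,I)$. The gradient and the Hessian at $x$ are uncorrelated, hence independent. Gaussian and chi-square tail bounds show that the three conditions fail with probability at most $2e^{-t}$, $e^{-n/16}$ and $2e^{-t}$.

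Let $F=\nabla^jG[v_1,\dots,v_j]$. In each coordinate $x_i$, the function $F$ is a linear combination of $\cos x_i$ and $\sin x_i$. So $\partial_iF(x)=F(x+\frac\pi2e_i)$, and $\sup|\partial_iF|\le\sup|F|$. It follows that $\sup|F|$ is at most twice the maximum of $|F|$ over a grid of spacing at most $1/n$ in $[0,2\pi)^n$. There is such a grid with $(7n)^n$ points. Restricting each $v_i$ to a $\frac12$-net of size $5^n$ loses another factor $2^j$. A union bound over at most $(r+2)(7n)^n5^{n(r+1)}$ Gaussian variables proves \eqref{eq:sup}.
\end{proof}

\begin{theorem}[\bf The floors are optimal]\label{thm:lower}
Let $q\in\{1,2\}$ and $N\ge2$. Let $\Phi=\Phi_q(\nu_N)$, let $R$ be as in Lemma~\ref{lem:scale}, and suppose that $\Delta\ge\Phi R^q$. Consider any randomized algorithm that makes at most $N$ calls. There are a function satisfying Assumptions~\ref{as:smooth} and~\ref{as:gap}, and deterministic oracles with $p=1$, such that with probability at least $1/3$ the returned point $x$ satisfies
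\begin{equation}\label{eq:bad}
\|\nabla\phi(x)\|\ge\frac{c\,\Phi_1(\nu_N)}{\sqrt{\log n}}\quad\text{if }q=1,\qquad
\lmin(\nabla^2\phi(x))\le-\frac{c\,\Phi_2(\nu_N)}{\log n}\quad\text{if }q=2 .
\end{equation}
If $n\ge16\log(1000N)$, then with probability at least $0.98$ the same holds at the returned point and at all query points simultaneously.
\end{theorem}

\begin{proof}
Let $\nu=\nu_N$ and $t=\log(1000N)\le11\log N$.

\emph{Case $t\le n/16$.} Here $\nu^2=n/\log N$. Let
\[
\phi(x)=-A\Big(\frac{G(x/R)}Q\Big)^q,\qquad A=2^{-r-1}\Phi R^q .
\]
Oracle $j$ returns $0$ if $\|\nabla^j\phi(x)\|\le\epsilon_j$, and the exact derivative otherwise.

Suppose that \eqref{eq:sup} holds. The Leibniz rule and \eqref{eq:scale} give $\|\nabla^j\phi\|\le2^jA/R^j\le\be_j$ everywhere, for $q\le j\le r+1$. This implies Assumption~\ref{as:smooth}. Since $|\phi|\le A\le\Delta/2$, Assumption~\ref{as:gap} holds as well.

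Suppose also that $x/R$ is typical. Then $|G(x/R)|/Q\le\sqrt{2t}/Q\le1/\nu$ for large $C_2$. For $i<q$ this gives
\[
\|\nabla^i\phi(x)\|\le2A\nu^{i-q}/R^i\le\be_i ,
\]
by \eqref{eq:scale}. So every oracle answers $0$ at $x$. At the same time, for $q=1$ we have $\|\nabla\phi(x)\|\ge A\sqrt{n/2}/(RQ)$. For $q=2$, with $G$ and its derivatives evaluated at $x/R$,
\[
\nabla^2\phi(x)[u^2]=-\frac{2A}{R^2Q^2}\big(\|\nabla G\|^2+G\,\nabla^2G[u^2]\big)
\le-\frac{2A}{R^2Q^2}\Big(\frac n2-\sqrt{12}\,t\Big)\le-\frac{An}{2R^2Q^2}.
\]
Thus \eqref{eq:bad} holds at $x$.

Now answer every call of the algorithm with $0$. This produces at most $N+1$ points, including the output, and they are independent of $G$. By Lemma~\ref{lem:field}, with probability at least $0.99-5(N+1)e^{-t}\ge0.98$, the bound \eqref{eq:sup} holds and all these points, divided by $R$, are typical. On this event the actual run coincides with the run on zeros. Averaging over $G$ gives one realization that satisfies \eqref{eq:sup} and for which the event has probability at least $0.98$ over the choices of the algorithm.

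\emph{Case $t>n/16$.} Here $\nu\le14$. Let $\phi(x)=A\cos(x_1/R+\theta)$, with $A=\Phi R^q/14^2$ and $\theta$ uniform on $[0,2\pi)$. By \eqref{eq:scale}, $\|\nabla^j\phi\|\le\be_j$ everywhere, for all $j$. So both assumptions hold, and the oracles may always answer $0$. The output is then independent of $\theta$. At the output, $|\sin(x_1/R+\theta)|\ge1/2$ with probability $2/3$, and $\cos(x_1/R+\theta)\ge1/2$ with probability $1/3$. These events imply \eqref{eq:bad} for $q=1$ and $q=2$ respectively. Averaging over $\theta$ completes the proof.
\end{proof}

\begin{remark}
Some lower bound on $\Delta$ is needed, since $x_0$ is itself nearly stationary when $\Delta$ is very small. For $r=q=2$ the condition is $\Delta\ge\Phi_2^3/L_2^2$, which is the order of the decrease from a single negative curvature step.

For polynomial $N$, the factor $\nu_N$ equals $\sqrt n$ up to a logarithm. Comparing with \eqref{eq:intro} shows that the alternative ``(a) or (b)'' in Theorem~\ref{thm:fast} is then necessary up to logarithms, unless $\Phi_1$ is given by its middle term.
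\end{remark}

\section{Conclusions}\label{sec:concl}

Under irreducible noise, the best gradient and curvature accuracies are given by \eqref{eq:floor}, and one TR method reaches both. Noise within a polylogarithmic factor of the largest tolerable level can be handled at the cost of the best published methods for exact oracles, apart from one mixed regime.

The results have limits. The upper and lower floors differ by a factor $\sqrt{\log n}$ for the gradient and $\log n$ for the curvature. In the mixed regime, where the middle term of $\Phi_1$ is the smallest, we obtain only a polynomial cost. We do not prove a lower bound matching the function-value cost jointly in $n$ and $\epsilon$. Finally, both algorithms use bounds on the Lipschitz constants, and we do not know whether an adaptive radius like that of \cite{CBS} can remove this requirement.

\end{document}
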